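\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\cd}{\mathit{cd}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\SSAT}{\textnormal{\#SAT}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}

\title{A Structural Dichotomy for Model Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We classify the structural restrictions under which \#SAT stays hard. For
  every class of incidence graphs that is closed under adding twins and pendant
  vertices, either \#SAT is solvable in time $2^{l^{o(1)}}$ on formulas of
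  length $l$, or 3SAT reduces to it in polynomial time with advice, for
  infinitely many input lengths. A single hypergraph parameter, clause depth,
  decides which case applies, and a single algorithm covers all classes of the
  first kind. The same dichotomy holds for Max-CSP of unbounded arity on every
  class of hypergraphs.
\end{abstract}

\section{Introduction}

Counting the satisfying assignments of a CNF formula (\#SAT) is
\#P-complete~\cite{Valiant}, but it becomes easier when the variables and
clauses interact in a restricted way. For a graph class $\CCC$, write
$\SSAT(\CCC)$ for the problem on formulas whose incidence graphs lie in $\CCC$.
Polynomial-time algorithms are known for bounded treewidth~\cite{FMR,Samer},
for bounded clique-width (Slivovsky and Szeider~\cite{SS}), for bounded
mim-width when a decomposition is supplied~\cite{STV}, and for
$\beta$-acyclic formulas~\cite{BCM} and some of their
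generalizations~\cite{CI,Lanzinger}. All of these are sufficient conditions.
Slivovsky and Szeider asked how much further the restrictions can be weakened.
Carbonnel, Romero, and \v{Z}ivn\'y~\cite{CRZ} named a characterization of the
tractability frontier as the ultimate goal for the closely related problem
Max-CSP.

We give a condition that is both necessary and sufficient, on the scale that
separates time $2^{l^{o(1)}}$ from NP-hardness. It is stated in terms of the
\emph{clause depth} $\cd(H)$ of a hypergraph $H$. This is a relative of
tree-depth in which deleting all vertices of an edge costs one unit, except that
an adversary may withdraw the chosen edge instead
(Definition~\ref{def:cd}). Let $\cd_\CCC(N)$ be the largest clause depth of a
hypergraph whose incidence graph lies in $\CCC$ and has at most $N$ vertices.
Call $\CCC$ \emph{extensible} if it is closed under adding twins and pendant
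vertices. For example, the graphs of rank-width at most $k$ and the graphs of
mim-width at most $k$ form extensible classes for every $k\ge1$, and so do the
chordal bipartite graphs, which correspond to $\beta$-acyclic formulas.

\begin{theorem}\label{thm:main}
  Let $\CCC$ be an extensible graph class.
  \begin{enumerate}[label=(\arabic*),leftmargin=2pc]
  \item If $\cd_\CCC(N)\le N^{o(1)}$, then $\SSAT(\CCC)$ can be solved in time
    $2^{l^{o(1)}}$ on formulas of length $l$.
  \item Otherwise there are infinitely many $n$ for which 3SAT on formulas with
    at most $n$ clauses reduces to $\SSAT(\CCC)$. The reduction is a
    deterministic Turing reduction that runs in time $n^{O(1)}$ and uses advice
    depending only on $n$.
  \end{enumerate}
  If $\cd_\CCC(N)\ge N^{\varepsilon}$ for some $\varepsilon>0$ and all large
  $N$, then the reduction exists for all $n$. In that case $\SSAT(\CCC)$ is
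  NP-hard under non-uniform polynomial-time Turing reductions.
\end{theorem}

The theorem is unconditional, and it assumes nothing about the length of
clauses or the decidability of $\CCC$. Advice, and the restriction to
infinitely many $n$, are the price of admitting classes whose members are hard
to find or have widely spaced sizes. Under a standard hypothesis the two cases
exclude each other.

\begin{corollary}\label{cor:main}
  Suppose there is an $\alpha>0$ such that, for all large $n$, circuits deciding
  3SAT on formulas with at most $n$ clauses have size at least $2^{n^\alpha}$.
  Then, for every extensible class $\CCC$, the problem $\SSAT(\CCC)$ can be
  solved in time $2^{l^{o(1)}}$ if and only if $\cd_\CCC(N)\le N^{o(1)}$.
\end{corollary}

This hypothesis is consistent with the recent algorithms that refute the
Exponential Time Hypothesis, whose running time is $2^{n^{1-o(1)}}$
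(see~\cite{MIT}). For Max-CSP, with unary functions allowed, we need no closure
assumption at all.

\begin{theorem}\label{thm:maxcsp}
  The statements of Theorem~\ref{thm:main} hold for $\textnormal{Max-CSP}(\HHH)$
  for every class $\HHH$ of hypergraphs. Here $l$ is the length of the instance,
  and $\cd_\CCC(N)$ is replaced by the largest clause depth of a member of
  $\HHH$ of size at most $N$.
\end{theorem}

Earlier structural classifications concern other settings. For bounded arity,
treewidth is the decisive parameter. This was shown by Grohe~\cite{Grohe} for
CSP, and related lower bounds are known for probabilistic
inference~\cite{CSH} and pseudo-Boolean optimization~\cite{DPK}. For unbounded
arity, Marx~\cite{Marx} characterized, conditionally, the hypergraph classes on
which CSP is fixed-parameter tractable, when constraints list their allowed
tuples. Long clauses behave differently from both. They cannot be shortened
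without leaving the class, and they have an effect only when all of their
variables take prescribed values. Grids also need not be the only source of
hardness once incidences cannot be deleted individually: Bonnet and
Chang~\cite{BC} showed that Independent Set is NP-hard on graphs that exclude a
grid as an induced minor.

Our obstruction is therefore a family of routings. A \emph{switchboard} is a
collection of paths that can be rerouted so as to switch any chosen subset of
certain edges on and the others off. The main work is to show that large clause
depth forces a large switchboard (Theorem~\ref{thm:structure}). If there is no
switchboard, then systems of paths have small VC-dimension and hence short
descriptions. We eliminate these descriptions by halving, and linear
programming duality turns the outcome into a metric. The metric identifies a
much smaller part of the hypergraph in which to continue.

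Several ingredients are borrowed. Recursion into a small barrier comes from the
work of Chudnovsky, Codsi, Fischer, and Lokshtanov on subpolynomial
treewidth~\cite{CCFL}. Lemma~\ref{lem:bracket} adapts the disambiguation
argument of Alon, Hanneke, Holzman, and Moran~\cite{AHHM}. Halving comes from
online learning~\cite{Littlestone}, and the duality between flows and metrics is
used as in~\cite{LR}. Shattered sets were used for non-uniform hardness proofs
by Papadimitriou, Schapira, and Singer~\cite{PSS}. Clause depth is modeled on
the rank of decision trees~\cite{EH} and the associated game~\cite{PI}, and our
algorithm combines the search procedure of~\cite{EH} with inclusion-exclusion
over clauses~\cite{Iwama}.

\section{Preliminaries}

Logarithms are binary, and $[m]=\{1,\dots,m\}$.

\paragraph{Graphs.}
Graphs are finite and simple. Adding a \emph{twin} of $v$ means adding a new
vertex with the same neighbors as $v$. Adding a \emph{pendant vertex} at $v$
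means adding a new vertex whose only neighbor is $v$. We use two facts about
minors. First, there is a constant $\kappa$ such that every graph of average
degree at least $\kappa q\sqrt{\log q}$ has a $K_q$
minor~\cite{Kostochka,Thomason}. Second, if a graph $Q$ of maximum degree three
is a minor of $G$, then $G$ has a subdivision of $Q$ as a subgraph, and one can
be computed from the branch sets in polynomial time.

\paragraph{Hypergraphs.}
A hypergraph $H$ has a finite set $V(H)$ of vertices and a finite family $E(H)$
of nonempty subsets of $V(H)$, its edges. Edges may be repeated. The
\emph{size} of $H$ is $|V(H)|+|E(H)|$. The \emph{incidence graph} $I(H)$ is the
bipartite graph joining each edge to its vertices, and the components of $H$
are those of $I(H)$. A \emph{subhypergraph} is obtained by deleting edges and
vertices. A deleted vertex is removed from every edge. Edges keep their names
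as they shrink, and are dropped when they become empty. For an edge $e$, we
obtain $H-e$ by deleting the edge $e$, and $H\setminus e$ by deleting all
vertices of~$e$.

\paragraph{Formulas.}
A formula is a finite set of clauses, and a clause is a finite set of literals
over distinct variables. We may assume that no clause is empty. The
\emph{length} of a formula is the sum of the sizes of its clauses. The
hypergraph $H(F)$ of a formula $F$ has the variables as vertices and, for each
clause, an edge consisting of its variables. The incidence graph of $F$ is
$I(H(F))$.

\paragraph{Max-CSP.}
An instance on a hypergraph $H$ has a finite domain $\Delta$, a function
$f_e:\Delta^e\to\mathbb{Q}_{\ge0}$ for each edge $e$, and a unary function
$f_x:\Delta\to\mathbb{Q}_{\ge0}$ for each vertex $x$. As in~\cite{CRZ}, each
function is given by the table of its nonzero values. The task is to find the
maximum of the sum of all these functions over the assignments
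$V(H)\to\Delta$. In $\textnormal{Max-CSP}(\HHH)$ we require $H\in\HHH$.

\paragraph{Clause Depth.}
The following parameter governs both problems.

\begin{definition}[Clause depth]\label{def:cd}
  If $H$ has no edges, then $\cd(H)=0$. If $H$ is disconnected, then $\cd(H)$ is
  the largest clause depth of a component. Otherwise
  \[
    \cd(H)=\min_{e\in E(H)}\ \max\{\,\cd(H-e),\ 1+\cd(H\setminus e)\,\}.
  \]
\end{definition}

By induction, $\cd(H)\le|V(H)|$.

\begin{lemma}\label{lem:mono}
  If $J$ is a subhypergraph of $H$, then $\cd(J)\le\cd(H)$. Moreover,
  $\cd(H)\le\max\{\cd(H-e),1+\cd(H\setminus e)\}$ for every hypergraph $H$ and
  every edge $e$.
\end{lemma}
\begin{proof}
  We prove the first statement by induction on $|E(H)|$. Passing to components,
  we may assume that $J$ and $H$ are connected and have edges. Let $e$ attain
  the minimum for $H$. If $e$ is not an edge of $J$, then $J$ is a subhypergraph
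  of $H-e$. Otherwise $J-e$ and $J\setminus e$ are subhypergraphs of $H-e$ and
  $H\setminus e$, respectively. In both cases the induction hypothesis gives the
  claim. For the second statement, apply the definition and the first statement
  to the component containing $e$. All other components are subhypergraphs of
  $H-e$.
\end{proof}

We will bound clause depth by playing a game whose positions are hypergraphs.
In position $J$, the player \emph{queries} an edge $e$. The adversary either
\emph{discards} it, moving to $J-e$, or \emph{fixes} it, moving to
$J\setminus e$. Every query removes an edge, so play is finite. The player can
\emph{force} a property \emph{at cost $w$} if some strategy always reaches that
property with at most $w$ edges fixed. By Lemma~\ref{lem:mono}, if from $J$ the
player can force a position of clause depth at most $k$ at cost $w$, then
$\cd(J)\le w+k$.

\begin{lemma}\label{lem:halving}
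  Let $X$ be a finite set that never grows during play, and let $X_0\neq\emptyset$
  be its initial value. Suppose that, whenever $X\ne\emptyset$, there is an edge
  whose fixing removes at least a fraction $p$ of $X$. Then the player can force
  $X=\emptyset$ at cost $1+p^{-1}\ln|X_0|$.
\end{lemma}
\begin{proof}
  The player always queries such an edge. After $w$ edges have been fixed, we
  have $|X|\le\exp(-pw)\,|X_0|$.
\end{proof}

\section{An Algorithm for \#SAT}

The algorithm needs neither a decomposition nor a bound on the clause depth as
part of its input.

\begin{proposition}\label{prop:algo}
  \#SAT and Max-CSP can be solved in time $l^{O(k+1)}$, where $l$ is the length
  of the instance and $k$ is the clause depth of its hypergraph.
\end{proposition}
\begin{proof}
  Let $N$ be the size of the hypergraph. Call an edge $e$ of a connected
  hypergraph $J$ \emph{good} if $\cd(J\setminus e)\le k-1$. If $J$ has edges and
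  $\cd(J)\le k$, then a good edge exists. If $e$ is good, then by
  Lemma~\ref{lem:mono} we have $\cd(J)\le k$ if and only if $\cd(J-e)\le k$. So
  we can test $\cd(J)\le k$ by repeatedly deleting a good edge from a component.
  This takes at most $N^2$ tests with parameter $k-1$, and hence time
  $N^{O(k+1)}$. Trying $k=0,1,\dots$ determines the clause depth.

  To count models, we multiply the counts of the components. A variable that no
  longer occurs contributes a factor of two. In a connected formula $F$, choose
  a clause $C$ whose edge $e$ is good. Let $F'$ be the result of applying the
  unique assignment to the variables of $C$ that falsifies $C$. Then
  \[
    \#F=\#(F\setminus\{C\})-\#F',
  \]
  where the first count on the right is over all variables of $F$, and the
  second is over those that remain unassigned. If some clause of $F'$ has become
  empty, then $\#F'=0$. Otherwise the hypergraph of $F'$ is a subhypergraph of
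  $H(F)\setminus e$ and has clause depth at most $k-1$. Continuing with
  $F\setminus\{C\}$, we make at most $N$ recursive calls with parameter $k-1$.

  For Max-CSP, we add the optima of the components. All values are nonnegative.
  So, for a good edge $e$, the optimum is the largest of the optimum without
  $f_e$ and the optima obtained by substituting a tuple from the table of $f_e$.
  Each substitution leaves an instance on the hypergraph with the vertices of
  $e$ deleted. In total there are at most $l$ recursive calls with parameter
  $k-1$.
\end{proof}

The next statement places familiar classes on the easy side of the dichotomy,
although it does not recover their polynomial running times. A graph has
\emph{mim-width} at most $k$ if its vertices can be placed bijectively on the
leaves of a tree of maximum degree three so that, for the bipartition defined
by any tree edge, the graph formed by the crossing edges has no induced
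matching of size $k+1$. The symmetric clique-width used in~\cite{SS} is an
upper bound on mim-width, since the vertices on one side of an induced matching
have distinct neighborhoods on the other side.

\begin{proposition}
  Let $H$ have size $N\ge2$. If $H$ is $\beta$-acyclic, then
  $\cd(H)\le1+\log N$. If $I(H)$ has mim-width at most $k$, where $k\ge1$, then
  $\cd(H)=O(k\log^2N)$.
\end{proposition}
\begin{proof}
  Both assumptions pass to subhypergraphs. A connected $\beta$-acyclic
  hypergraph $J$ with edges has a join tree. It therefore has an edge $e$ such
  that each component of $J\setminus e$ has at most half of the vertices. The
  first bound follows by induction.

  For the second bound, some tree edge splits $I(H)$ into parts $Z_1,Z_2$ of
  size at most $2N/3$. Let $X$ be the set of vertices in $Z_2$ that lie in an
  edge from $Z_1$ in the current position. A minimal cover of $X$ by such edges
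  yields an induced matching, so one edge contains at least $|X|/k$ vertices of
  $X$. By Lemma~\ref{lem:halving}, the player can force $X=\emptyset$ at cost
  $O(k\log N)$. After doing the same with the parts exchanged, every component
  lies within one part, and we recurse.
\end{proof}

\section{Switchboards}

A \emph{path} in a hypergraph $J$ is a sequence of at least two distinct
vertices in which any two consecutive vertices lie in a common edge. An edge
\emph{meets} a path if it contains one of its vertices. A path is
\emph{chordless} if no edge contains two nonconsecutive vertices of it, in which
case every edge contains at most two of its vertices. Every walk between
distinct vertices can be shortened to a chordless path with the same ends that
uses a subset of its vertices.

\begin{definition}[Linkage]
  Let $L=(P_1,\dots,P_m)$ be a sequence of paths in $J$. The \emph{load} of an
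  edge $e$ is $\sum_j|e\cap P_j|$. We call $L$ a \emph{$c$-linkage} if any two
  consecutive vertices of any $P_j$ lie in a common edge of load at most $c$.
\end{definition}

The paths may intersect, and edges that are not needed to connect them may have
large load. Every vertex lies on at most $c$ paths of a $c$-linkage. A
subsequence of a $c$-linkage is again a $c$-linkage, and a $c$-linkage in a
subhypergraph of $J$ is a $c$-linkage in~$J$.

\begin{definition}[Switchboard]
  A \emph{$c$-switchboard} in $H$ consists of a graph $G$, a \emph{root}
  $r_j\in V(H)$ for each $j\in V(G)$, and a \emph{contact} $e_a\in E(H)$ for each
  $a\in E(G)$. Roots and contacts need not be distinct. For every
  $Y\subseteq E(G)$ there must be a $c$-linkage $(P_j)_{j\in V(G)}$, with $P_j$
  starting at $r_j$, such that the following hold for each $a=ij\in E(G)$.
  \begin{enumerate}[label=(\roman*),leftmargin=2pc]
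  \item If $a\in Y$, then $e_a$ meets both $P_i$ and $P_j$.
  \item If $a\notin Y$, then $e_a$ has load at most $c$.
  \end{enumerate}
  The switchboard has \emph{order} $q$ if $G$ has a $K_q$ minor.
\end{definition}

A switchboard in a subhypergraph of $H$ is also a switchboard in $H$.

\begin{theorem}\label{thm:structure}
  There is a constant $\gamma\ge1$ with the following property. Let $H$ be a
  hypergraph of size $N\ge2$, let $q\ge\max\{\gamma,\log N\}$ be an integer, and
  let $c=14\lceil\log N/\log q\rceil+28$. Then $H$ has a $c$-switchboard of
  order $q$, or
  \[
    \cd(H)\le2^{\gamma\sqrt{\log N\,\log q}}.
  \]
\end{theorem}

For the rest of this section, fix $H,N,q,c$ as in the theorem, and assume that
$H$ has no $c$-switchboard of order $q$. We may assume $q\le N$, because
$\cd(H)\le N$. We take $\gamma$ large enough that $q\ge40$ and that average
degree $q^2-1$ forces a $K_q$ minor. Put
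\[
  h=c/14=\lceil\log N/\log q\rceil+2,\qquad
  T=\bigl\lceil2^{\sqrt{\log N\,\log q}}\bigr\rceil .
\]
Then $T\ge q\ge\log N$. Throughout, $J$ is a subhypergraph of $H$, ``linkage''
means $c$-linkage, and all implicit constants are absolute.

\begin{lemma}\label{lem:sample}
  \begin{enumerate}[label=(\alph*),leftmargin=2pc]
  \item Consider at most $m$ independent random objects, each of which is either
    a chordless path in $J$ or undefined. Suppose each of them meets each edge
    with probability at most $1/(mq)$. Then, with probability at least
    $1-q^{-2}$, every edge has load at most $2h$.
  \item Suppose a random path in $J$ meets each edge with probability at most
    $1/(mq)$. Then $J$ has a linkage of $m$ paths, each of which has the same
    ends as some outcome of the random path.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The probability that some edge meets at least $h$ of the paths is at most
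  $N\binom{m}{h}(mq)^{-h}\le Nq^{-h}\le q^{-2}$. This proves (a). For (b),
  shorten the random path to a chordless one and apply (a) to $m$ independent
  copies.
\end{proof}

An edge is \emph{heavy} for a linkage $L$ if it meets at least $q^2$ of its
paths. A set $S$ of edges is a \emph{bracket} for $L$ if it contains all heavy
edges and each of its members meets some path of $L$. The next lemma says that
a bracket can be described with a number of bits that does not depend on the
lengths of the paths.

\begin{lemma}\label{lem:bracket}
  For every $J$ and $M\ge1$ there is a family $\SSS$ of subsets of $E(J)$, with
  $\log|\SSS|\le(Mq)^{O(1)}$, that contains a bracket for every linkage in $J$
  with at most $M$ paths.
\end{lemma}
\begin{proof}
  Fix $m\le M$ and vertices $r_1,\dots,r_m$. Let $\LLL$ be the set of linkages
  $(P_1,\dots,P_m)$ in $J$ with these first vertices. A \emph{label} is a subset
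  of $[m]$ of size $q^2$. The \emph{type} of an edge $e$ under $L\in\LLL$ is $0$
  if $e$ meets no path of $L$. If $e$ is heavy, its type is the label formed by
  the $q^2$ smallest indices of paths that it meets. Otherwise its type is $*$.

  A \emph{labeled set} is a set $X$ of edges with a label $\lambda(e)$ for each
  $e\in X$. A class $\GGG\subseteq\LLL$ \emph{shatters} it if, for every
  $Y\subseteq X$, some member of $\GGG$ gives type $\lambda(e)$ to each $e\in Y$
  and type $0$ to each $e\in X\setminus Y$. Let $\sh(\GGG)$ be the number of
  labeled sets shattered by $\GGG$. If $\GGG\neq\emptyset$, then
  $\sh(\GGG)\ge1$, because the empty set is shattered.

  We first show that $\LLL$ shatters no nonempty labeled set with $q^2m$ edges.
  Suppose it shatters such a set $X$. Build a graph $G$ on $[m]$ by going
  through the edges $e\in X$. If two members of $\lambda(e)$ are not yet
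  adjacent, join them, and let $e$ be the contact of the new graph edge. If this
  ever fails, then $G$ has a clique on $q^2$ vertices. If it never fails, then
  $G$ has average degree $2q^2$. In both cases $G$ has a $K_q$ minor. Since $X$
  is shattered, $G$ with these roots and contacts is a $c$-switchboard, contrary
  to our assumption. There are at most $\Lambda=NM^{q^2}$ pairs of an edge and a
  label, and subsets of shattered sets are shattered. Hence
  $\sh(\LLL)\le(\Lambda+1)^{q^2M}$.

  Write $\GGG_{e,\theta}$ for the members of $\GGG$ that give $e$ type $\theta$.
  For every label $\lambda$ we have
  \begin{equation}\label{eq:sh}
    \sh(\GGG_{e,0})+\sh(\GGG_{e,\lambda})\le\sh(\GGG).
  \end{equation}
  Indeed, a labeled set shattered by one of the two subclasses does not contain
  $e$ and is shattered by $\GGG$. If both subclasses shatter it, then $\GGG$
  also shatters its extension by $e$ with label $\lambda$.

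  Given $L\in\LLL$, we construct a bracket $S$. Start with $\GGG=\LLL$ and go
  through the edges in a fixed order. For an edge $e$, guess $e\in S$ if
  $\sh(\GGG_{e,0})\le\sh(\GGG)/2$, and guess $e\notin S$ otherwise. Let $\theta$
  be the type of $e$ under $L$. The guess is \emph{wrong} if it is $e\in S$ and
  $\theta=0$, or if it is $e\notin S$ and $\theta$ is a label. In that case we
  reverse it and replace $\GGG$ by $\GGG_{e,\theta}$. The final set $S$ is a
  bracket for $L$.

  The class $\GGG$ always contains $L$. By~\eqref{eq:sh}, each wrong guess at
  least halves $\sh(\GGG)$. So there are at most $q^2M\log(\Lambda+1)$ wrong
  guesses. The set $S$ is determined by $m$, the first vertices, and the list of
  pairs $(e,\theta)$ at the wrong guesses. Thus the number of sets that arise is
  at most
  \[
    (M+1)\,N^M\,(2\Lambda+1)^{q^2M\log(\Lambda+1)}.
  \]
  Since $\log N\le q$, its logarithm is at most $(Mq)^{O(1)}$.
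\end{proof}

A \emph{demand} in $J$ is a nonempty compact convex set $\DDD$ of probability
distributions on ordered pairs of distinct vertices of $J$. A
\emph{$\DDD$-flow} in a subhypergraph $J'$ of $J$ is a random path in $J'$
whose ends are distributed according to a member of $\DDD$. We call $\DDD$
\emph{$K$-congested} in $J$ if, for every subhypergraph $J'$ and every
$\DDD$-flow in $J'$, some edge of $J'$ meets the flow with probability at least
$1/K$. Given a pseudometric on $V(J)$, the \emph{span} of a path is the
distance between its ends.

\begin{lemma}\label{lem:metric}
  Let $K,t\ge1$ be integers, and put $\nu=4Kq^2$ and $M=\nu t$. Suppose $\DDD$ is
  $K$-congested in $J$. Then from $J$ the player can force, at cost
  $(Kqt)^{O(1)}$, a position $J'$ for which some pseudometric $d$ on $V(J)$ has
  the following properties.
  \begin{enumerate}[label=(\alph*),leftmargin=2pc]
  \item The mean of $d$ under each member of $\DDD$ is at least $1$.
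  \item In every linkage in $J'$ with at most $M$ paths, the spans sum to less
    than $\nu$.
  \item Any two vertices in a common edge of $J'$ are at distance less than
    $1/t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{Step 1: eliminating brackets.} Take $\SSS$ from Lemma~\ref{lem:bracket},
  and let $\SSS^*$ consist of all unions of $Mq$ members of $\SSS$, with
  repetitions allowed. Then $\log|\SSS^*|\le(Mq)^{O(1)}$. During play from $J$,
  call $S\in\SSS^*$ \emph{alive} if
  \begin{itemize}
  \item no edge of $S$ has been fixed, and
  \item the current position has a $\DDD$-flow that meets each edge of $J$
    outside $S$ with probability at most $1/(2K)$.
  \end{itemize}
  A flow in a later position is also a flow in an earlier one, so the family of
  alive sets never grows. If it is nonempty, choose such a flow for each alive
  set and take their uniform mixture. This is a $\DDD$-flow, because $\DDD$ is
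  convex. Some edge $e$ of the current position meets it with probability at
  least $1/K$. Therefore $e$ belongs to at least a fraction $1/(2K)$ of the
  alive sets, and none of these survives if $e$ is fixed. By
  Lemma~\ref{lem:halving}, the player can force, at cost $(Kqt)^{O(1)}$, a
  position $J_1$ in which no set is alive.

  \emph{Step 2: finding the pseudometric.} We use vectors indexed by the
  unordered pairs of distinct vertices of $J$. For a linkage $L$, let $u_L$
  count, for each pair, the paths of $L$ with that pair of ends. Let $\UUU$ be
  the convex hull of the vectors $u_L$, where $L$ ranges over the linkages in
  $J_1$ with at most $M$ paths, including the empty one.

  A \emph{route} is any sequence of at least two distinct vertices of $J$, with
  no adjacency required. Its \emph{steps} are its pairs of consecutive vertices.
  Consider a random route whose ends are distributed according to a member of
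  $\DDD$, and record for each pair the probability that it is a step. Let $\WWW$
  be the set of all vectors obtained in this way. Both $\UUU$ and $\WWW$ are
  nonempty, compact, and convex.

  We claim that there are no $u\in\UUU$ and $w\in\WWW$ with $\nu w\le u$.
  Suppose there are. Write $u$ as the mean of $u_L$ for a random linkage $L$,
  and draw a random route that realizes $w$. Replace each step $xy$ by a path
  between $x$ and $y$, chosen with probability proportional to its expected
  number of occurrences in $L$. This is possible because
  $u_{xy}\ge\nu w_{xy}>0$. The expected number of times a given path is used is
  at most $1/\nu$ times its expected number of occurrences in $L$. Shortening
  the resulting walk gives a $\DDD$-flow in $J_1$. For each edge $e$ of $J$, it
  satisfies
  \[
    \Pr[\text{the flow meets }e]\ \le\
    \frac1\nu\,\mathbb{E}[\text{number of paths of $L$ that meet $e$}].
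  \]
  If $e$ is heavy for $L$ with probability less than $1/M$, then the right-hand
  side is at most $(q^2+1)/\nu\le1/(2K)$.

  Now draw $Mq$ independent copies of $L$. An edge that is heavy with
  probability at least $1/M$ is heavy for none of the copies with probability at
  most $\exp(-q)<1/N$. So for some outcome, every such edge is heavy for one of
  the copies. Let $S\in\SSS^*$ be the union of brackets for these copies. Our
  flow meets each edge outside $S$ with probability at most $1/(2K)$. Each edge
  in $S$ meets a path in $J_1$, so it has not been fixed. Thus $S$ is alive, a
  contradiction that proves the claim.

  By the claim, $u-\nu w$ has a negative coordinate for all $u\in\UUU$ and
  $w\in\WWW$. The minimax theorem gives a vector $y\ge0$ with
  $y\cdot u<\nu\,y\cdot w$ for all such $u$ and $w$. As $0\in\UUU$, we can scale
  $y$ so that $\min_{w\in\WWW}y\cdot w=1$. Let $d$ be the shortest-path distance
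  in the complete graph on $V(J)$ with edge lengths $y$. Choosing shortest
  routes proves (a). The spans in a linkage $L$ in $J_1$ with at most $M$ paths
  sum to at most $y\cdot u_L<\nu$. This proves (b) for $J_1$, and hence for all
  later positions.

  \emph{Step 3: removing long pairs.} Call two vertices a \emph{long pair} if
  they lie in a common edge of the current position and are at distance at least
  $1/t$. By (b), no linkage consists of $M$ paths of span at least $1/t$. Apply
  Lemma~\ref{lem:sample}(b) to a uniformly random long pair, viewed as a path.
  It follows that some edge meets more than a fraction $1/(Mq)$ of the long
  pairs. Fixing that edge destroys these pairs, and no move creates a long pair.
  By Lemma~\ref{lem:halving}, the player can force (c) at an additional cost of
  at most $1+2Mq\ln N$.
\end{proof}

We use Lemma~\ref{lem:metric} twice: first to separate two given sets, and then
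to find two large sets that can be separated. A pair $(A,B)$ of disjoint vertex
sets is \emph{$K$-thin} in $J$ if no linkage in $J$ consists of $K$ paths from
$A$ to $B$.

\begin{lemma}\label{lem:cut}
  If $(A,B)$ is $K$-thin in $J$, then from $J$ the player can force, at cost
  $(KT)^{O(1)}$, a position with no path from $A$ to $B$.
\end{lemma}
\begin{proof}
  We may assume that $A$ and $B$ are nonempty. Let $\DDD$ consist of all
  distributions on $A\times B$. By Lemma~\ref{lem:sample}(b), it is
  $Kq$-congested in $J$. Apply Lemma~\ref{lem:metric} with $t=10T$, so that
  $\nu=4Kq^3$ and $M=10T\nu$, and let $J'$ and $d$ be the result. Put
  $g(x)=t\cdot d(x,A)$. Then $g=0$ on $A$, and $g\ge10T$ on $B$ by (a). By (c),
  the values of $g$ on any edge of $J'$ differ by less than $1$.

  For $0\le i<2T$, define
  \begin{align*}
    V_i&=\{x\in V(J'):5i\le g(x)<5i+5\},\\
    A_i&=\{x\in V_i:g(x)<5i+2\},\\
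    B_i&=\{x\in V_i:g(x)\ge5i+3\}.
  \end{align*}
  Let $J_i$ have vertex set $V_i$ and those edges of $J'$ that are contained in
  $V_i$. The sets $V_i$ are disjoint, so linkages in different $J_i$ together
  form a linkage in $J'$. Every path from $A_i$ to $B_i$ has span greater than
  $1/t$.

  Suppose that for $T$ indices $i$, the pair $(A_i,B_i)$ is not $10\nu$-thin in
  $J_i$. Then $J'$ has a linkage of $M$ paths whose spans sum to more than
  $M/t=\nu$, contradicting (b). So more than $T$ of the pairs are $10\nu$-thin,
  and one of them has $|V_i|\le|V(J)|/T$. Fix this index $i$.

  It suffices to continue the game on $J_i$ and separate $A_i$ from $B_i$ there.
  The edges of $J_i$ are entire edges of $J'$, so these moves can be made in
  $J'$ with the same effect on $J_i$. Consider a path from $A$ to $B$ in any
  later position. Let $y$ be its first vertex with $g(y)\ge5i+3$, and let $x$ be
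  the last vertex before $y$ with $g(x)<5i+2$. All vertices from $x$ to $y$ have
  values strictly between $5i+1$ and $5i+4$. Every edge of $J'$ that contains
  one of them therefore belongs to $J_i$. So this subpath leads from $A_i$ to
  $B_i$ in what remains of $J_i$.

  Thus one round costs $(KT)^{O(1)}$, divides the number of vertices by at least
  $T$, and replaces $K$ by $10\nu=40q^3K\le q^4K$. After
  \[
    p=\lceil\log N/\log T\rceil\le\sqrt{\log N/\log q}+1
  \]
  rounds at most one vertex is left, and there is nothing to separate. We have
  $q^p\le qT\le T^2$, so the thinness parameter never exceeds $KT^8$. The total
  cost is $(KT)^{O(1)}$.
\end{proof}

\begin{lemma}\label{lem:split}
  Let $J$ have $n>q^4$ vertices. Then from $J$ the player can force, at cost
  $T^{O(1)}$, a position in which every component has at most
  $(1-q^{-O(1)})\,n$ vertices.
\end{lemma}
\begin{proof}
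  Put $\eta=q^{-3}$. Let $\DDD$ consist of the distributions on ordered pairs of
  distinct vertices that give each pair probability at most $1/((1-\eta)n^2)$.
  It is nonempty because $n>q^4$.

  We claim that $\DDD$ is $q^3$-congested in $J$. Otherwise some subhypergraph
  $J^*$ has a $\DDD$-flow that meets each of its edges with probability less
  than $q^{-3}$. We may take its paths to be chordless. Let $D$ be the
  distribution of its ends.

  Let $\Gamma$ be the graph whose vertices are the two-element subsets of $[q]$
  and which has, for each $i\in[q]$, a path $\Gamma_i$ through the subsets that
  contain $i$. It has fewer than $q^2$ edges and maximum degree at most four, so
  its edges can be partitioned into seven matchings. Assign to the vertices $v$
  of $\Gamma$ independent, uniformly random vertices $z_v$ of $J$. For each edge
  $vw$ of $\Gamma$, in a fixed orientation, do the following. With probability
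  $(1-\eta)n^2D(z_v,z_w)$, draw $P_{vw}$ from the flow conditioned on having
  ends $(z_v,z_w)$. Otherwise leave $P_{vw}$ undefined.

  Each $P_{vw}$ is undefined with probability $\eta$. Conditioned on being
  defined, it is distributed as the flow. The objects belonging to one matching
  are independent, so Lemma~\ref{lem:sample}(a) applies to them with $m=q^2$.
  Since $q^2\eta+7q^{-2}<1$, there is an outcome in which all paths are defined
  and every edge of $J^*$ has load at most $14h=c$.

  Let $G$ be the line graph of $\Gamma$, and root each path at its first vertex.
  For two edges of $\Gamma$ with common end $v$, take as their contact any edge
  of $J^*$ that contains $z_v$. It meets both paths and has load at most $c$. So
  we have a $c$-switchboard in which one linkage serves for every $Y$. The edge
  sets of $\Gamma_1,\dots,\Gamma_q$ are the branch sets of a $K_q$ minor of $G$.
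  This contradiction proves the claim.

  Apply Lemma~\ref{lem:metric} with $K=q^3$ and $t=100$, so that $\nu=4q^5$ and
  $M=100\nu$. Let $J'$ and $d$ be the result. We are done unless some component
  of $J'$ has a vertex set $U$ with $|U|>(1-\eta/4)n$. In that case
  $|U|(|U|-1)\ge(1-\eta)n^2$, so the uniform distribution on ordered pairs of
  distinct vertices of $U$ belongs to $\DDD$. By (a), their mean distance is at
  least $1$. A single chordless path is a linkage, so by (b) each of these
  distances is less than $\nu$. Hence at least a fraction $1/(2\nu)$ of the
  pairs are \emph{far}, meaning at distance at least $1/2$.

  Let $W\subseteq U$ be a maximal set with pairwise distances at least $1/16$.
  Since a far pair exists, each $z\in W$ is at distance at least $1/4$ from some
  vertex of $U$. Follow a chordless path from $z$ toward that vertex, and stop as
  soon as the distance from $z$ is at least $1/100$. By (c), every edge that
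  meets this subpath lies within distance $3/100<1/32$ of $z$. So no edge meets
  two of these subpaths, and together they form a linkage. Each has span at
  least $1/100$, and (b) gives $|W|<M$.

  Partition $U$ into $|W|$ cells by assigning each vertex to a member of $W$ at
  distance less than $1/16$. Each cell has diameter less than $1/8$. For some
  two cells $A$ and $B$, the set $A\times B$ contains at least $n^2/(4\nu M^2)$
  far pairs. It follows that $A\ne B$, that $d(A,B)>1/4$, and that
  \[
    |A|,\,|B|\ \ge\ \frac{n}{4\nu M^2}.
  \]
  By (b), the pair $(A,B)$ is $4\nu$-thin in $J'$. By Lemma~\ref{lem:cut}, the
  player can destroy all paths from $A$ to $B$ at cost $T^{O(1)}$. After that,
  every component is disjoint from $A$ or from $B$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:structure}]
  Apply Lemma~\ref{lem:split} to $H$, and then recursively to each resulting
  component. After $q^{O(1)}\log N$ levels, every component has at most $q^4$
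  vertices and hence clause depth at most $q^4$. Clause depth is the maximum
  over components, so each level adds only $T^{O(1)}$ to the bound. Therefore
  $\cd(H)\le T^{O(1)}$, which gives the theorem for sufficiently large $\gamma$.
\end{proof}

\section{A Reduction from 3SAT}

We now let the paths of a switchboard carry the constraints of a formula. An
edge can examine its vertices only when few of them are in use, since otherwise
its table would be too large. The definition of a linkage guarantees this for
the edges that connect the paths.

\begin{lemma}\label{lem:tocsp}
  Suppose we are given a hypergraph $H$ of size $N$, a $c$-switchboard in $H$
  with the branch sets of a $K_q$ minor, and a 3CNF formula $\psi$ with at most
  $q/4$ clauses. In time $(cN)^{O(c^2)}$ we can construct a Max-CSP instance on
  $H$ whose optimum reaches a given threshold if and only if $\psi$ is
  satisfiable. Its domain has the form $\{0,1\}^b$, its values are integers of
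  magnitude $(cN)^{O(1)}$, and its unary functions are positive.
\end{lemma}
\begin{proof}
  Let $Q$ have a vertex for each clause of $\psi$ and a vertex for each
  occurrence of a variable. Join the occurrences of each variable in a path, and
  join each occurrence to its clause. Then $Q$ has at most $q$ vertices and
  maximum degree at most three. So the graph $G$ of the switchboard contains a
  subdivision of $Q$. We replace $G$ by this subdivision. It is still a
  switchboard, because dropping paths only lowers loads. Also $|V(G)|\le cN$,
  and each vertex of $H$ is the root of at most $c$ vertices of $G$.

  For $j\in V(G)$, let $E_j$ be the set of edges of $G$ incident with $j$. We
  define a family $\RRR_j$ of subsets of $E_j$. For an occurrence vertex or a
  subdividing vertex, let $\RRR_j=\{\emptyset,E_j\}$. For a clause vertex,
  identify $E_j$ with the variables of the clause, and let $\RRR_j$ consist of
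  the sets of true variables that satisfy it. Call $Y\subseteq E(G)$ a
  \emph{solution} if $Y\cap E_j\in\RRR_j$ for all $j$. A solution exists if and
  only if $\psi$ is satisfiable.

  A \emph{token for} $a\in E(G)$ is a triple $(a,i,g)$ with $0\le i\le N$ and
  $g\in E(H)$. A \emph{state} of a vertex $x\in V(H)$ consists of a set of at
  most $3c$ tokens, which $x$ \emph{holds}, and a choice of $R_j\in\RRR_j$ for
  each $j$ with $r_j=x$. We require that $r_j$ holds a token for every
  $a\in R_j$. A vertex is \emph{blank} if it is not a root and holds no token.
  Each vertex has $(cN)^{O(c)}$ states, and at least one of them is not blank.
  Choose $b$ with $2^b=(cN)^{O(c)}$, and map $\{0,1\}^b$ onto the states of each
  vertex so that the blank state has at most one preimage.

  Given an assignment of states, we use the following terms.
  \begin{itemize}
  \item An edge of $H$ is \emph{sparse} if at most $c$ of its vertices are not
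    blank.
  \item A token $(a,i,g)$ held by $x$ is \emph{final} if $x\in e_a$. It is
    \emph{supported} if it is not final, $x\in g$, the edge $g$ is sparse, and
    some vertex of $g$ holds a token $(a,i',g')$ with $i'<i$. It is \emph{loose}
    if it is neither final nor supported.
  \item An edge $a\in E(G)$ is \emph{silent} if $e_a$ is sparse and no vertex of
    $e_a$ holds a token for $a$. An end $j$ of $a$ \emph{claims} $a$ if
    $a\in R_j$.
  \end{itemize}
  The \emph{score} of $a$ is the number of its ends that claim it, plus $2$ if
  it is silent, minus $3$ for each loose token for $a$ held by a vertex.

  Every score is at most $2$, and equality implies that both ends or neither end
  claim $a$. To see this, note that the score is at most $1$ if there is a loose
  token for $a$. Suppose there is none. If some end claims $a$, start with a
  token for $a$ at its root and follow supporting tokens. The second entries
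  decrease, so we reach a final token. Then $a$ is not silent, and its score is
  the number of claims. If no end claims $a$, the score is $0$ or $2$.
  Consequently, if the total score is $2|E(G)|$, then the claimed edges form a
  solution.

  Conversely, let $Y$ be a solution, and let $(P_j)$ be the linkage that the
  switchboard provides for $Y$. Set $R_j=Y\cap E_j$. For each $a\in R_j$, place
  tokens for $a$ along $P_j$, from $r_j$ to the first vertex of $P_j$ in $e_a$.
  In each token, let $i$ be the number of steps that remain, and let $g$ be an
  edge of load at most $c$ that contains the next step. For the last token, $g$
  is arbitrary. A vertex lies on at most $c$ paths, so it receives at most $3c$
  tokens. All vertices outside the paths are blank, so edges of load at most $c$
  are sparse. Thus no token is loose, each $a\in Y$ is claimed twice, and each
  $a\notin Y$ is silent. The total score is $2|E(G)|$.

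  It remains to write the total score as a Max-CSP objective. Define
  \begin{align*}
    f_x&=9c+1+\sum_{j:\,r_j=x}|R_j|
         -3\cdot\#\{\text{non-final tokens held by }x\},\\
    f_e&=2\cdot\#\{\text{silent }a\text{ with }e_a=e\}
         +3\cdot\#\{\text{supported tokens with third entry }e\},
  \end{align*}
  where a token is counted once for each vertex at which it is supported. These
  functions sum to the total score plus $(9c+1)|V(H)|$. Each $f_x$ is positive.
  Each $f_e$ is nonnegative, depends only on the states in $e$, and vanishes
  unless $e$ is sparse. Its table therefore has at most
  $(1+N2^b)^c=(cN)^{O(c^2)}$ entries. The threshold is
  $2|E(G)|+(9c+1)|V(H)|$.
\end{proof}

\begin{lemma}\label{lem:tosat}
  Let $\CCC$ be extensible and $I(H)\in\CCC$. Consider a Max-CSP instance on $H$
  with domain $\{0,1\}^b$, where $b\ge1$, with integer values given in unary, and
  with positive unary functions. Its optimum can be computed in polynomial time
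  with an oracle for $\SSAT(\CCC)$.
\end{lemma}
\begin{proof}
  Write each function $f$ as the sum of the indicator functions of the nonempty
  relations $\{f\ge i\}$, for $i=1,2,\dots$. This gives $m$ constraints, each on
  an edge or on a single vertex. The objective value $v(\sigma)$ of an
  assignment $\sigma$ is the number of constraints that it satisfies.

  For $s\ge1$ we build a formula $F_s$. Represent each vertex of $H$ by $b$
  Boolean variables. For each constraint, introduce $s$ new variables. For each
  tuple in its relation, add the clause that is false exactly when the scope of
  the constraint takes this tuple and the $s$ new variables are all $0$.
  Finally, for each edge $e$ of $H$, introduce a variable $y_e$ and two clauses:
  the unit clause $y_e$, and the disjunction of $y_e$ with all variables that
  represent vertices of $e$. These two clauses only force $y_e=1$. Their purpose
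  is to keep $e$ in the incidence graph.

  The incidence graph of $F_s$ arises from $I(H)$ in three stages.
  \begin{enumerate}
  \item For each constraint on an edge $e$, add a twin of $e$. For each
    constraint on a vertex $x$, add a pendant vertex at $x$.
  \item Add a pendant vertex at every vertex on the clause side. At each of the
    resulting vertices $y_e$, add one more pendant vertex.
  \item Add twins to obtain $b$ copies of each vertex of $H$, $s$ copies of the
    new variable of each constraint, and one copy of each constraint for each of
    its tuples.
  \end{enumerate}
  So it belongs to $\CCC$. The number of models of $F_s$ is
  \[
    \sum_\sigma(2^s-1)^{v(\sigma)}\,(2^s)^{m-v(\sigma)}
    =2^{sm}\,\Phi(1-2^{-s}),
    \qquad\text{where }\Phi(z)=\sum_\sigma z^{v(\sigma)}.
  \]
  The polynomial $\Phi$ has degree at most $m$. The counts for $s=1,\dots,m+1$
  determine it by interpolation, and its degree is the optimum.
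\end{proof}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:maxcsp}]
  The hypergraph of an instance of length $l$ has size $O(l)$, so part (1)
  follows from Proposition~\ref{prop:algo}.

  In case (2), there is an $\varepsilon\in(0,1)$ such that the class contains
  hypergraphs $H$ of arbitrarily large size $N$ with $\cd(H)\ge N^\varepsilon$.
  Put $\delta=\varepsilon^2/(4\gamma^2)$ and $q=\lceil N^\delta\rceil$. For large
  $N$ we have $q\ge\max\{\gamma,\log N\}$ and $\log q\le2\delta\log N$. Hence
  \[
    2^{\gamma\sqrt{\log N\,\log q}}\le N^{\varepsilon/\sqrt2}<\cd(H).
  \]
  By Theorem~\ref{thm:structure}, $H$ has a $c$-switchboard of order $q$ with
  $c\le14/\delta+42$, a bound that does not depend on $H$. Let
  $n=\lfloor q/4\rfloor$, so that $N=n^{O(1)}$. The advice for $n$ consists of
  $H$, the graph, roots, and contacts of the switchboard, and the branch sets of
  the $K_q$ minor. It has polynomial length, since the linkages themselves are
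  not needed. Lemma~\ref{lem:tocsp} gives the reduction to Max-CSP, and
  Lemma~\ref{lem:tosat} continues it to $\SSAT(\CCC)$.

  Finally, suppose the largest clause depth at size at most $N$ is at least
  $N^\varepsilon$ for all large $N$. Given a large $n$, put
  $N_0=\lceil(4n)^{1/(\varepsilon\delta)}\rceil$. Choose $H$ in the class with
  size $N\le N_0$ and $\cd(H)\ge N_0^\varepsilon$. Then $\cd(H)\ge N^\varepsilon$
  and $N\ge N_0^\varepsilon$, so $q\ge4n$, while $N=n^{O(1)}$. The same reduction
  therefore works for $n$. The finitely many small values of $n$ are handled
  directly.
\end{proof}

\begin{proof}[of Corollary~\ref{cor:main}]
  One direction is Theorem~\ref{thm:main}(1). For the other, suppose that case
  (2) applies and that $\SSAT(\CCC)$ can be solved in time $2^{l^{o(1)}}$. The
  reduction makes polynomially many queries of polynomial length. Hardwiring its
  advice gives circuits of size $2^{n^{o(1)}}$ for 3SAT for infinitely many $n$,
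  contrary to the hypothesis.
\end{proof}

\section{Conclusion}

Up to subpolynomial factors, clause depth marks the boundary of hardness for
\#SAT on extensible classes and for Max-CSP on arbitrary hypergraph classes.
Whenever any algorithm achieves time $2^{l^{o(1)}}$ on such a class, the
branching algorithm of Proposition~\ref{prop:algo} does so too, under the
hypothesis of Corollary~\ref{cor:main}.

Several finer questions remain. The dichotomy does not separate polynomial time
from other running times of the form $2^{l^{o(1)}}$. In particular, we have not
determined the clause depth of hypergraphs of bounded $\beta$-hypertree
width~\cite{GP}, so the specific question about that parameter in~\cite{SS} is
not answered here. A natural next step is to decide whether quasi-polynomial
time corresponds to polylogarithmic clause depth. Our reduction establishes
NP-hardness, and we do not know whether it can be strengthened to
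\#P-hardness. It also relies on counting to reward falsified clauses, which
leaves open the corresponding classification for SAT.

\begin{thebibliography}{99}

\bibitem{AHHM}
N.~Alon, S.~Hanneke, R.~Holzman, and S.~Moran.
A theory of PAC learnability of partial concept classes.
In \emph{FOCS 2021}.

\bibitem{BC}
\'E.~Bonnet and Y.~Chang.
Max Independent Set remains NP-hard when excluding a planar induced minor (and
more). arXiv:2609.11285, 2026.

\bibitem{BCM}
J.~Brault-Baron, F.~Capelli, and S.~Mengel.
Understanding model counting for $\beta$-acyclic CNF-formulas.
In \emph{STACS 2015}.

\bibitem{CI}
F.~Capelli and O.~Irwin.
Direct access for conjunctive queries with negations.
arXiv:2310.15800, 2023.

\bibitem{CRZ}
C.~Carbonnel, M.~Romero, and S.~\v{Z}ivn\'y.
Point-width and Max-CSPs.
In \emph{LICS 2019}. Full version: arXiv:1904.07388.

\bibitem{CSH}
V.~Chandrasekaran, N.~Srebro, and P.~Harsha.
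Complexity of inference in graphical models.
In \emph{UAI 2008}.

\bibitem{CCFL}
M.~Chudnovsky, J.~Codsi, D.~Fischer, and D.~Lokshtanov.
Induced minors and subpolynomial treewidth.
arXiv:2512.18835, 2025.

\bibitem{DPK}
A.~Del Pia and A.~Khajavirad.
Beyond hypergraph acyclicity: limits of tractability for pseudo-Boolean
optimization. arXiv:2410.23045, 2024.

\bibitem{EH}
A.~Ehrenfeucht and D.~Haussler.
Learning decision trees from random examples.
\emph{Information and Computation}, 82(3):231--246, 1989.

\bibitem{FMR}
E.~Fischer, J.~A. Makowsky, and E.~V. Ravve.
Counting truth assignments of formulas of bounded tree-width or clique-width.
\emph{Discrete Applied Mathematics}, 156(4):511--529, 2008.

\bibitem{GP}
G.~Gottlob and R.~Pichler.
Hypergraphs in model checking: acyclicity and hypertree-width versus
clique-width. \emph{SIAM J. Comput.}, 33(2):351--378, 2004.

\bibitem{Grohe}
M.~Grohe.
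The complexity of homomorphism and constraint satisfaction problems seen from
the other side. \emph{J. ACM}, 54(1), 2007.

\bibitem{Iwama}
K.~Iwama.
CNF satisfiability test by counting and polynomial average time.
\emph{SIAM J. Comput.}, 18(2):385--391, 1989.

\bibitem{Kostochka}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4(4):307--316, 1984.

\bibitem{Lanzinger}
M.~Lanzinger.
Tractability beyond $\beta$-acyclicity for conjunctive queries with negation.
arXiv:2007.08876, 2020.

\bibitem{LR}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing
approximation algorithms. \emph{J. ACM}, 46(6):787--832, 1999.

\bibitem{Littlestone}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: a new linear-threshold
algorithm. \emph{Machine Learning}, 2(4):285--318, 1988.

\bibitem{Marx}
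D.~Marx.
Tractable hypergraph properties for constraint satisfaction and conjunctive
queries. \emph{J. ACM}, 60(6), 2013.

\bibitem{MIT}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher,
J.~Li, and J.~Lynch.
ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{PSS}
C.~Papadimitriou, M.~Schapira, and Y.~Singer.
On the hardness of being truthful.
In \emph{FOCS 2008}.

\bibitem{PI}
P.~Pudl\'ak and R.~Impagliazzo.
A lower bound for DLL algorithms for $k$-SAT.
In \emph{SODA 2000}.

\bibitem{STV}
S.~H. S{\ae}ther, J.~A. Telle, and M.~Vatshelle.
Solving \#SAT and MaxSAT by dynamic programming.
\emph{J. Artificial Intelligence Research}, 54:59--82, 2015.

\bibitem{Samer}
M.~Samer and S.~Szeider.
Algorithms for propositional model counting.
\emph{J. Discrete Algorithms}, 8(1):50--64, 2010.

\bibitem{SS}
F.~Slivovsky and S.~Szeider.
Model counting for formulas of bounded clique-width.
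In \emph{ISAAC 2013}.

\bibitem{Thomason}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95(2):261--265, 1984.

\bibitem{Valiant}
L.~G. Valiant.
The complexity of computing the permanent.
\emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\end{thebibliography}

\end{document}
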